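# Aligning a string with an automaton in linear space, without recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allauzen and Mohri proved that an optimal alignment of a string with a weighted automaton can be computed in linear space. Their proof uses Hirschberg's divide and conquer. We replace it with one greedy rule and one counting argument. The algorithm runs the ordinary forward distance computation twice, and its traceback is the same for acyclic and cyclic automata. The proof also gives a stronger theorem: for cyclic automata, the factor log |x| in the running time disappears.

## 1. Introduction

### The problem

Let x = x₁…xₙ be a string. Let A be a weighted automaton over the tropical semiring, with state set Q. Write q = |Q|, and let m = |A| be the number of states plus transitions. In asymptotic bounds we assume n, q ≥ 2.

Each transition carries a letter or ε, and a nonnegative weight. The weight w(π) of an accepting path π is the sum of its transition weights and its nonnegative initial and final weights.

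An *alignment* of x with a string y is a sequence ω of pairs (a,b) ≠ (ε,ε), where a and b are letters or ε, whose first components spell x and whose second components spell y. Each pair has a cost c(a,b) ≥ 0, and c(ω) is the sum of these costs. The edit distance is

d(x,A) = min { w(π) + c(ω) : π is an accepting path, and ω aligns x with the label of π }.

An *optimal alignment* is the ω of a minimizing pair.

As usual, an index or a weight occupies one word. Additions, comparisons and evaluations of c take constant time.

The alignment is written, in order, to an output stream that does not count as working space. Some such convention is necessary. Suppose x = aⁿ, A is a zero-weight cycle accepting (ab^(q−1))\*, and only (a,a) and (ε,b) have cost zero. Then the optimal alignment has nq pairs. For acyclic A, an alignment has fewer than n + q pairs and can simply be stored.

### Previous results

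The best result I know for arbitrary weighted automata is the main theorem of [1].

> **Theorem (Allauzen and Mohri).** An optimal alignment can be computed in O(n+m) space, in time O(nm) if A is acyclic and O(nm log n log q) otherwise.

Earlier, Myers and Miller [2] obtained linear space with time O(nm) for acyclic automata and O(nm log n) for Thompson automata of regular expressions. Both papers follow Hirschberg [3]: find a midpoint of an optimal path by a forward and a backward computation, then recurse on the two halves.

The simplest variant of this argument that I know finds the midpoint by carrying pointers forward [4,5]. It avoids the backward computation but keeps the recursion. Divide and conquer is also used for Viterbi decoding [6] and for general dynamic programs of bounded width [7].

The standard nonrecursive methods do not give linear space. Checkpointing with two passes stores Θ(q√n) words [8]. Discarding useless back pointers still needs Θ(nq) words in the worst case [9].

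For *exact* parsing of regular expressions, Bille and Gørtz [10] achieve O(nm) time and O(n+m) space by recursively decomposing the Thompson automaton. See [11] for linear-space POSIX parsing.

### What is new

> **Theorem 1.** An optimal alignment of x with A, together with its accepting path, can be computed deterministically in O(n+m) space. The time is O(nm) if A is acyclic, and O(n(m + q log q)) otherwise.

Since q ≤ m, the second bound is O(nm log q). Theorem 1 therefore contains the theorem of Allauzen and Mohri and improves its general case by a factor of at least log n.

Like the earlier proofs, ours starts from the usual alignment graph and computes distances one level at a time. Section 3 gives that standard part in full. The simplification is in recovering the path. The earlier route requires:

1. a procedure that finds a midpoint;
2. a recursion on smaller alignment problems, with a base case;
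3. for acyclic A, restricting each subproblem to part of A and bounding the total size of these parts;
4. separate summations over the recursion for acyclic and cyclic A.

Lemma 2 replaces all four steps. It concerns one fixed tree and involves no weights, automata or optimality arguments. It rests on the fact that (n+1)q vertices contain at most q disjoint sets of size n+1. To my knowledge, the lemma and the improved time bound are new.

Its ingredients have precedents. A coarse pass followed by a fine pass appears in checkpointing [8] and in multipass selection [12]. Discarding dead parts of the back-pointer tree appears in [9]. Cutting a tree into blocks of bounded size is familiar from external-memory layouts [13]. We use no result from these papers. The only outside tools in the proof of Theorem 1 are textbook shortest-path algorithms.

## 2. Recovering a path in two passes

Let T be a rooted tree whose vertices form a subset of {0,…,n} × Q. The *level* of (i,p) is i. The root has level 0, and every other vertex has its parent in the same level or in the preceding level.

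A *sweep* of T is a deterministic procedure that lists the vertices level by level. It lists each vertex once, after its parent, together with the edge from its parent. An edge is described in O(1) words.

> **Lemma 2.** Let t be a given vertex of T in level n. The edges of the path from the root to t can be printed in order using two runs of a sweep, O(nq) additional time and O(n+q) additional space.

**Proof.** Put B = n+1. Group the vertices into *clusters* as they are listed, and call a cluster *full* once it has B vertices. The root starts the first cluster. After that the rule is:

> **A vertex joins its parent's cluster, unless that cluster is full, in which case it starts a new cluster.**

The clusters are disjoint and T has at most Bq vertices. Hence **at most q clusters ever become full.**

Call the first vertex of a cluster its *head*. Every other vertex has its parent in the same cluster. Cutting the path to t just before each head therefore divides it into pieces

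h₁ … t₁ | h₂ … t₂ | ⋯ | hₖ … tₖ.

Here h₁ is the root, tₖ = t, and the j-th piece lies in the cluster Cⱼ with head hⱼ. The first pass finds the endpoints of the pieces, and the second fills them in.

*First pass.* Represent a cluster by a record with four fields: its current size, its head, the parent of its head, and a link to the record of that parent's cluster. The last two fields are empty for the root's cluster. For each vertex in the current and preceding levels, keep a pointer to the record of its cluster. The rule then takes constant time per vertex.

After finishing a level, delete every record that is neither full nor pointed to by a vertex of that level. No later vertex can join such a cluster. No link points to it either, since by the rule **links point only to full clusters**. So a deleted record is never needed again.

At most 2q records survive, and the next level creates at most q more. A table of 3q records therefore suffices, and each cleanup is a scan taking O(q) time.

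At the end, follow the links from the record of t's cluster. This visits Cₖ,…,C₁. Their records give all the pairs (hⱼ,tⱼ), because tⱼ is the parent of hⱼ₊₁ for j < k. Save these O(q) pairs.

*Second pass.* Repeat the first pass, which produces the same clusters, and do the following alongside it for j = 1,…,k in turn.

- Until tⱼ has been listed, copy each listed vertex of Cⱼ into a buffer, including tⱼ itself. These are the vertices whose record has head hⱼ. Store with each one its incoming edge, if any, and, unless it is hⱼ, the buffer position of its parent. To make this take constant time, let the vertices of the current and preceding levels remember their buffer positions.
- Follow the stored positions from tⱼ back to hⱼ. Print the incoming edges of these vertices in forward order, and empty the buffer.

Stage j misses no vertex of its piece. Indeed, for j > 1 those vertices are proper descendants of tⱼ₋₁, so they are listed after it, and none is listed after tⱼ. The printed pieces therefore form the whole path. The buffer only ever holds vertices of one cluster, so B entries suffice.

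The additional space is O(q+B). The additional time is O(1) per vertex and O(q) per level, which is O(nq) in total. ∎

## 3. Proof of Theorem 1

It remains to observe that the ordinary distance computation is a sweep.

**The alignment graph.** Add to A a new initial state s and a new final state f. Join s to the old initial states, and the old final states to f, by ε-transitions carrying the initial and final weights. Discard transitions of infinite weight. This preserves the problem, acyclicity, and the sizes up to constant factors. We may thus assume that s and f are the only initial and final states, with weight zero.

Let G have vertex set {0,…,n} × Q and the following edges, for every i for which both endpoints exist. Put c(ε,ε) = 0, and regard the label (ε,ε) as empty.

| For each | Edge | Label | Length |
|---|---|---|---|
| state p | (i−1,p) → (i,p) | (xᵢ,ε) | c(xᵢ,ε) |
| transition p → p′ with label a ≠ ε and weight w | (i−1,p) → (i,p′) | (xᵢ,a) | w + c(xᵢ,a) |
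| transition p → p′ with label a (possibly ε) and weight w | (i,p) → (i,p′) | (ε,a) | w + c(ε,a) |

Let r = (0,s) and t = (n,f). Along a walk from r to t, the transitions used form an accepting path π, and the labels form an alignment ω of x with the label of π. The walk has length w(π) + c(ω).

Conversely, every such pair (π,ω) comes from a walk: take one edge for each pair of ω, and take each ε-transition of π as soon as it is next on π. A shortest path from r to t therefore gives an optimal alignment and its accepting path.

We never store G. The O(m) edges that end in level i can be generated from A and xᵢ in O(m) time.

**The sweep.** Compute the distances from r for levels i = 0,…,n in turn, keeping only two levels in memory. Break all ties by a fixed rule.

1. Give each vertex v of level i an initial estimate. For i = 0, it is 0 at r and ∞ elsewhere. For i > 0, it is the minimum of dist(u) + length(e) over the edges e from a vertex u of level i−1 to v. Remember a minimizing edge.
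2. Starting from these estimates, run Dijkstra's algorithm on the edges within level i. If A is acyclic, instead process the vertices in a fixed topological order of A, relaxing their outgoing edges within the level. Whenever an estimate strictly improves, remember the edge responsible.
3. Whenever step 2 processes a vertex with a finite estimate, list that vertex with its remembered edge.

For i > 0, a path from r to level i enters that level once and then stays there. Step 2 is an ordinary single-source computation from an auxiliary source whose edge lengths are the initial estimates. By induction on i, it gives the true distances.

In both versions of step 2, the estimate of a vertex is final when the vertex is processed. For every listed vertex other than r, the remembered edge attains that distance and comes from a vertex listed earlier, in the same or the preceding level. This holds even when there are cycles of length zero. The procedure is therefore a sweep of a shortest-path tree T of the vertices reachable from r.

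The sweep uses O(m) working space. A level takes O(m) time if A is acyclic. Otherwise it takes O(m log q) time with a binary heap, or O(m + q log q) with a Fibonacci heap [14].

If t is never listed, then d(x,A) = ∞ and we report this. Otherwise Lemma 2 prints a shortest path from r to t using two sweeps, O(nq) additional time and O(n+q) additional space. Since q ≤ m, Theorem 1 follows. ∎

## 4. Two by-products

Neither of these is needed for Theorem 1.

> **Corollary 3.** If x is given in read-only memory, the time bounds of Theorem 1 hold with O(m + √(nq)) working space.

**Proof.** In Lemma 2, take B = ⌈√((n+1)q)⌉. At most (n+1)q/B ≤ B clusters become full. Keep the records that are not full on a separate list, so that each cleanup scans only O(q) records. The records, the saved endpoints and the buffer take O(q+B) space. ∎

> **Corollary 4.** Suppose the states of A are given in an order in which every simple path has at most ℓ backward transitions. Then an optimal alignment can be computed in O((ℓ+1)nm) time and O(n+m) space.

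**Proof.** Replace step 2 of the sweep by ℓ+1 rounds of relaxation in the given order, as in [1,2]. Lengths are nonnegative, so a shortest path can be taken to be simple. Its part within a level consists of at most ℓ+1 forward runs separated by backward edges. Round j handles the j-th run and the backward edge after it, so the resulting distances are correct.

Now list the level by a graph search. Start from the vertices whose initial estimate was finite and already correct, listing them with the edges from step 1. Follow only edges e from u to v within the level that satisfy dist(v) = dist(u) + length(e). The part of any shortest path within this level starts at such a vertex and uses only such edges, so every reachable vertex is listed.

This is a sweep of a shortest-path tree taking O((ℓ+1)m) time per level. Apply Lemma 2. ∎

With the reverse postorder of a depth-first search, Corollary 4 removes the factor log n from the bound in [1] for automata of loop-connectedness ℓ.

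Myers and Miller [2] showed that a simple path in a Thompson automaton uses at most one of the back transitions introduced for Kleene stars. The other transitions form an acyclic graph, so ℓ = 1 suffices. An optimal alignment of a string of length n with a regular expression of size m can therefore be computed in O(nm) time and O(n+m) space. This extends the bounds of [10] from exact parsing to weighted approximate matching.
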